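\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
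\setlength{\parskip}{.2em}

\begin{abstract}
Cantat and Dujardin classified the ergodic invariant measures of a non-elementary group of
automorphisms of a compact K\"ahler surface, when the group has a parabolic element. We give a short
proof of their theorem. The hard point is to show that the totally real pieces of surface which carry
such a measure do not accumulate. We prove that a power of the density on each piece extends to a global
meromorphic pluricanonical form. This bounds the mass of the pieces from below, and it remains only to
count them.
\end{abstract}

\title[Invariant measures and pluricanonical forms]
{Invariant measures on K\"ahler surfaces via pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

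\subsection{Large groups of automorphisms}
Throughout, $X$ is a compact K\"ahler surface. A group $\Gamma\subset\Aut(X)$ is
\textbf{non-elementary} when the group it induces on $H^2(X;\Z)$ has a non-abelian free subgroup. An
automorphism $g$ is \textbf{parabolic} when $\norm{(g^n)^*}\asymp n^2$ on $H^2(X;\C)$. A
$\Gamma$-invariant probability measure is \textbf{ergodic} when each Borel set that is invariant modulo
null sets has mass $0$ or $1$. A real surface in $X$ is \textbf{totally real} when its tangent plane at
each regular point spans the tangent space of $X$ over $\C$.

\subsection{Classification}
Our purpose is to give a new proof of the following result, which is Theorem~A of~\cite{CD}.

\begin{mthm}[Cantat--Dujardin]\label{thm:main}
Suppose that $\Gamma\subset \Aut(X)$ is non-elementary and has a parabolic element. There is a
$\Gamma$-invariant proper algebraic subset $Z\subset X$ such that every ergodic $\Gamma$-invariant
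probability measure $\mu$ is of exactly one of the following four types.
\begin{enumerate}[\em (a)]
\item $\mu$ is equidistributed on a finite orbit.
\item $\mu$ has no atom and is carried by a $\Gamma$-invariant algebraic curve.
\item $\mu(Z)=0$, and $\Sigma:=\supp(\mu)\setminus Z$ is a $\Gamma$-invariant, totally real, real
analytic surface in $X\setminus Z$, with finitely many irreducible components and a locally finite
singular set. The measure $\mu$ is absolutely continuous with respect to area on $\Sigma$, and its
density is positive and real analytic on the regular part of $\Sigma$.
\item $\mu(Z)=0$, $\supp(\mu)=X$, and $\mu$ is absolutely continuous with respect to volume on $X$. Its
density is positive and real analytic on $X\setminus Z$.
\end{enumerate}
\end{mthm}

The proof also identifies the densities. If $\Theta$ is a meromorphic section of $K_X^{\otimes m}$,
then away from its zeros and poles $\abs{\Theta}^{2/m}$ is a volume density on $X$, and
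$\abs{\Theta}^{1/m}$ restricts to a positive area density on every totally real surface.

\begin{mcor}\label{cor:form}
In cases {\em (c)} and {\em (d)}, some $K_X^{\otimes m}$, $m\geq 1$, has a meromorphic section $\Theta$,
with no zero or pole outside $Z$, such that $\abs{\Theta}$ is $\Gamma$-invariant and $\mu$ is given by
$\abs{\Theta}^{1/m}$ on $\Sigma$ in case {\em (c)}, and by $\abs{\Theta}^{2/m}$ on $X$ in case {\em (d)}.
\end{mcor}

For blow-ups of abelian, K3 and Enriques surfaces this is in~\cite[\S 4.6]{CD}. We know of no earlier
reference for rational surfaces, where no invariant form is given in advance.

\subsection{Comments on the proof}\label{par:comments}
We start as Cantat did for K3 surfaces in~\cite{Ca-groups}, and as Cantat and Dujardin do in~\cite{CD}.
Two parabolic elements act by translations along two genus~$1$ fibrations. Disintegrating a measure $\mu$
that charges no algebraic curve, one finds that it is either absolutely continuous or carried by
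countably many totally real squares. This local picture, the description of the translations in
\S\ref{par:resonance}, and the choice of $Z$ are borrowed from those papers.

The difficulty, which was identified and solved in~\cite{CD}, is that the squares might accumulate,
or even be dense in $X$. The solution in~\cite[\S 5]{CD} continues their projections analytically. It
uses uniform estimates on the geometry of the orbits, and then two separate arguments: a finite base
change for isotrivial fibrations, and a blow-up of curvature near the tangency locus in general.

We measure the squares instead. On a square, $\mu$ is an analytic area form, so it is the restriction of
a germ of holomorphic $2$-form $\Omega$. This germ is constant along the fibers of both fibrations, and a
norm computation, of the kind used to prove Abel's theorem, shows that a power of $\Omega$ is meromorphic
on all of $X$ (Lemma~\ref{lem:extension}). By ergodicity only finitely many densities arise in this way.
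Hence the squares through a given small open set have mass bounded from below, and there are only
finitely many of them. That a global $2$-form induces an invariant measure on an invariant totally real
surface was noted in~\cite[Remark~2.3]{CD}; here we go in the opposite direction.

The other steps are shortened too. The Lebesgue decomposition replaces the ping-pong subgroups and the
ergodic decomposition of~\cite[\S 4.3]{CD}. The twisting property (Lemma~\ref{lem:twist}) is proved, as
in~\cite[\S 3.4]{CD} and~\cite{AC}, by contradicting the growth of $\norm{(g^n)^*}$. Those papers cross
the singular fibers by stable reduction and by pluripotential theory respectively; we avoid them by using
compactly supported forms. Tori are handled by Wiener's averaging argument. No result of~\cite{CD} is used.
Apart from textbook material, our only input is the existence of invariant fibrations
(Theorem~\ref{thm:fibration}), which is also the starting point of~\cite{CD}. We do not consider the other
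theorems of~\cite{CD}, on semi-analyticity, finiteness and orbit closures.

\subsection{Structure of the paper and conventions}
Section~\ref{sec:twists} deals with a single parabolic automorphism. Section~\ref{sec:first} reduces
Theorem~\ref{thm:main} to the totally real case, which is the subject of Section~\ref{sec:real}. Tori are
treated in Appendix~\ref{app:tori}. The group $\Gamma$ is always as in Theorem~\ref{thm:main}.

Analytic means real analytic, and an \textbf{arc} is a connected, locally closed, analytic submanifold of
dimension~$1$. We use the following standard fact freely: a proper closed analytic subset of a connected
analytic manifold has Lebesgue measure zero, and on a surface it is a countable union of arcs and points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Halphen twists}\label{sec:twists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Invariant fibrations}
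A fibration is a holomorphic map with connected fibers from $X$ onto a compact Riemann surface.

\begin{thm}[\cite{Gi}, \cite{Ca-Acta}, {\cite[Proposition~3.6]{CF}}]\label{thm:fibration}
A parabolic automorphism $g$ of $X$ permutes the fibers of a unique genus~$1$ fibration
$\pi_g\colon X\to B_g$. If $X$ is not a torus, then $g$ acts on $B_g$ with finite order.
\end{thm}

(The statement in~\cite{CF} also sets aside non-trivial blow-ups of tori. In that case $g$ descends to the
torus and permutes the points that were blown up. So its action on the elliptic curve $B_g$ has a periodic
point, and hence finite order.)

A \textbf{Halphen twist}, or simply a \textbf{twist}, will be a parabolic automorphism $g$ which preserves
each irreducible component of each fiber of $\pi_g$ and acts by a translation on each smooth fiber. If $X$
is not a torus, every parabolic automorphism has an iterate which is a twist. If $g$ is a twist, so is
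$f\inv gf$ for $f\in\Aut(X)$, with fibration $\pi_g\circ f$. The next lemma, which is well known, provides
a second fibration.

\begin{lem}\label{lem:second}
For every fibration $\pi$ of $X$, there is $f\in\Gamma$ such that $\pi\circ f$ is non-constant on each
smooth fiber of $\pi$. In particular $X$ is projective.
\end{lem}

\begin{proof}
The class $e$ of a fiber is non-zero, isotropic, rational and of type $(1,1)$. Its stabilizer in $\Gamma$
acts on $e^\perp/\R e$, preserving a lattice and the Hodge decomposition. By the Hodge index theorem the
intersection form is definite on each of the two real Hodge summands, so this action factors through a
finite group. Its kernel acts unipotently on $H^2(X;\R)$. Thus the stabilizer acts on cohomology through a
virtually nilpotent group, and some $f\in \Gamma$ satisfies $f^*e\neq e$.

The degree of $\pi\circ f$ on any smooth fiber of $\pi$ is $e\cdot f^*e$. If it were zero, the two
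fibrations would have the same general fibers, and we would get $f^*e=e$. So it is positive. Then
$(e+f^*e)^2>0$, and $X$ is projective by~\cite[Theorem~IV.6.2]{BHPV}.
\end{proof}

\subsection{The twisting property}
Let $g$ be a twist, and let $B_g^\circ\subset B_g$ be the set of regular values of $\pi_g$. Over a small
disk $U\subset B_g^\circ$, there are holomorphic functions $\tau$ and $t$, with $\mathrm{Im}\,\tau>0$, such
that
\begin{equation}\label{eq:normal}
\pi_g\inv(U)=\set{(w,z)\;;\; w\in U,\ z\in \C/(\Z+\Z\tau(w))},\qquad g(w,z)=(w,z+t(w))
\end{equation}
(see~\cite[\S V.9]{BHPV}). Write $t=T_1+T_2\tau$ and $z=y_1+y_2\tau$ with $T_i$ and $y_i$ real. The map
$T=(T_1,T_2)$ is analytic, and in the analytic coordinates $(w,y)\in U\times\R^2/\Z^2$ we have
$g(w,y)=(w,y+T(w))$. Other choices in~\eqref{eq:normal} change $T$ only by an element of
$\mathsf{GL}_2(\Z)\ltimes\Z^2$.

\begin{lem}\label{lem:twist}
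If $(p,q)\in\Z^2\setminus\set{0}$, the function $qT_1-pT_2$ is not constant on $U$.
\end{lem}

\begin{proof}
Suppose it is. Then $q\,\bar\partial T_1=p\,\bar\partial T_2$, while
$\bar\partial T_1+\tau\,\bar\partial T_2=\bar\partial t=0$. Since $p+q\tau\neq0$, the real functions $T_1$
and $T_2$ are holomorphic, hence constant. By analytic continuation $T$ is constant over every small disk
of $B_g^\circ$. So, over any compact subset of $B_g^\circ$, the derivatives $Dg^j$ are bounded
independently of $j$.

Let $c\in H^2(X;\R)$. The class $g^*c-c$ has degree zero on each irreducible component of each singular
fiber, because $g$ preserves these components. So it restricts to zero on the singular fibers, and also on
a neighborhood which retracts onto them. It is therefore represented by a closed form $\eta$ with compact
support in $\pi_g\inv(B_g^\circ)$. The forms $(g^j)^*\eta$ are uniformly bounded on $X$, and so
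\begin{equation}
(g^n)^*c=c+\sum_{j=0}^{n-1}[(g^j)^*\eta]=O(n).
\end{equation}
As $c$ is arbitrary, $g$ is not parabolic, a contradiction.
\end{proof}

\subsection{Resonance curves and conditional measures}\label{par:resonance}
Given a primitive vector $(p,q)\in\Z^2$ and $r\in\Q$, we call
\begin{equation}
C=\set{w\in U\;;\; qT_1(w)-pT_2(w)=r}
\end{equation}
a \textbf{resonance curve} of slope $\pm(p,q)$. By Lemma~\ref{lem:twist}, it is a countable union of arcs
and points. To $C$ we attach the real vector field $\xi$ on $\pi_g\inv(U)$ which generates the flow
\begin{equation}
\varphi^s(w,z)=\big(w,\,z+s(p+q\tau(w))\big),\qquad s\in\R.
\end{equation}
Each orbit of $\xi$ is an embedded, non-contractible circle in a fiber.

Let $R_g\subset B_g^\circ$ be the set of $w$ such that $g$ is not minimal on $\pi_g\inv(w)$. By Kronecker's
theorem, $R_g\cap U$ is the union of the resonance curves, so $R_g$ has Lebesgue measure zero. There are
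only countably many $w$ such that $g$ has finite order on $\pi_g\inv(w)$, since the fixed point set of
$g^n$, $n\geq1$, is a proper algebraic subset. Two resonance curves of different slopes can meet only at
such points, so \emph{an arc contained in a resonance curve determines $\pm\xi$}.

\begin{lem}\label{lem:conditionals}
Let $\mu$ be a $g$-invariant probability measure which gives no mass to the fibers of $\pi_g$, and let
$\mu_w$ be its conditional measures on these fibers. For $(\pi_g)_*\mu$-almost every $w$:
\begin{enumerate}[\em (1)]
\item if $w\notin R_g$, then $\mu_w$ is the Haar measure of the fiber;
\item if $w$ lies on a resonance curve $C$, then $\mu_w$ is invariant under the flow attached to $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For almost every $w$, the subgroup $\Z\, T(w)\subset\R^2/\Z^2$ is infinite and $\mu_w$ is invariant under
it, hence under its closure. In case (1) this closure is $\R^2/\Z^2$. In case (2) it is an infinite closed
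subgroup of a one-dimensional closed group whose identity component is the circle of direction $(p,q)$. So
it contains this circle.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}: first steps}\label{sec:first}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an ergodic $\Gamma$-invariant probability measure $\mu$. The four types in Theorem~\ref{thm:main}
exclude one another: only (a) has atoms, a complex curve meets a totally real analytic surface in a set of
zero area, and such a surface has zero volume. We must show that one of them occurs.

\subsection{Algebraic subsets of positive mass}

\begin{lem}\label{lem:count}
Consider a non-empty family of Borel sets of positive mass which, modulo null sets, are pairwise disjoint
and permuted by $\Gamma$. Then the family is finite, it is a single orbit, and its union has full mass.
\end{lem}

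\begin{proof}
The members of an orbit have equal mass, so the orbit is finite. Its union has full mass by ergodicity,
which leaves no room for a second orbit.
\end{proof}

If $\mu$ has an atom, apply the lemma to the orbit of this atom: we are in case (a). If $\mu$ has no atom
but charges an irreducible algebraic curve, apply it to the images of this curve: we are in case (b). Tori
are dealt with in Appendix~\ref{app:tori}. So, until the end of \S\ref{par:conclusion}, \emph{we assume
that $X$ is not a torus and that $\mu$ gives no mass to proper algebraic subsets}. All twists are taken
in~$\Gamma$.

\subsection{Boxes}
For two twists $g$ and $h$, let $Z_{g,h}$ be the union of the singular fibers of $\pi_g$ and $\pi_h$
(multiple fibers included) and of the locus $\set{d\pi_g\wedge d\pi_h=0}$. Set
\begin{equation}
Z=\bigcap_{g,h} Z_{g,h}.
\end{equation}
This set is algebraic and $\Gamma$-invariant, and $Z\neq X$ by Lemma~\ref{lem:second}. Thus $\mu(Z)=0$.

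A \textbf{box} for $(g,h)$ is an open set $W\subset X$ which $(\pi_g,\pi_h)$ maps biholomorphically onto a
product $U\times U'$ of disks $U\subset B_g^\circ$ and $U'\subset B_h^\circ$ as in~\eqref{eq:normal}.
Primes will always refer to $h$. We choose coordinates $w$ and $w'$ which identify $U$ and $U'$ with the
unit disk, and we identify $W$ with $U\times U'$. Boxes avoid $Z$, each point of $X\setminus Z$ is the
center of a box, and $\Gamma$ maps boxes to boxes. The fiber coordinates $z$ and $z'$ lift to holomorphic
functions on $W$, and the functions
\begin{equation}
J=\frac{\partial z}{\partial w'},\qquad J'=\frac{\partial z'}{\partial w}
\end{equation}
do not vanish. We have $dw\wedge dz=J\,dw\wedge dw'$ and $dz'\wedge dw'=J'\,dw\wedge dw'$.

The analyticity of the densities, in both (c) and (d), comes from the following observation.

\begin{lem}\label{lem:product}
Let $M$, $M'$ be analytic manifolds, with measures $\lambda$, $\lambda'$ given by positive analytic
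densities, and let $\rho$, $\rho'$ be positive analytic functions on $M\times M'$. Let $\nu\neq0$ be a
finite measure on $M\times M'$. Assume that its conditionals on the slices $\set{w}\times M'$ are
proportional to $\rho(w,\cdot)\lambda'$, and that those on the slices $M\times\set{w'}$ are proportional
to $\rho'(\cdot,w')\lambda$. Then there are positive analytic functions $a$ on $M$ and $b$ on $M'$ such
that
\begin{equation}
\nu=a(w)\,\rho\;\lambda\otimes\lambda'=b(w')\,\rho'\;\lambda\otimes\lambda'.
\end{equation}
\end{lem}

\begin{proof}
By the second assumption, the projection of $\nu$ to $M$ is absolutely continuous with respect to
$\lambda$. The first assumption then gives the first formula, with $a$ measurable, and the second formula
holds by symmetry. By Fubini's theorem there is $w_0'$ such that $a(w)=b(w_0')\,(\rho'/\rho)(w,w_0')$ for
almost every $w$. Since $\nu\neq 0$, we have $b(w'_0)>0$. So $a$ agrees almost everywhere with a positive
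analytic function, and likewise for $b$.
\end{proof}

\subsection{The absolutely continuous case}

\begin{pro}\label{pro:smooth}
If $\mu(\pi_g\inv(R_g))<1$ for some twist $g$, then $\mu$ is of type {\em (d)}.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:second}, there is a twist $h$ such that $\pi_h$ is non-constant on each smooth fiber of
$\pi_g$. It maps the Haar measure of such a fiber to an absolutely continuous measure on $B_h$. So, by
Lemma~\ref{lem:conditionals}(1), $(\pi_h)_*\mu$ has a non-zero absolutely continuous part. This part is the
restriction of $(\pi_h)_*\mu$ to a Borel set $A$, which we may take in $B_h^\circ\setminus R_h$. By
Lemma~\ref{lem:conditionals}(1) for $h$, the restriction of $\mu$ to $\pi_h\inv(A)$ is absolutely
continuous, and it is not zero. The Lebesgue decomposition of $\mu$ is $\Gamma$-invariant, so by ergodicity
$\mu$ is absolutely continuous.

It follows that, for \emph{every} twist, almost all conditionals of $\mu$ are Haar measures. In a box of
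positive mass, Lemma~\ref{lem:product} therefore applies with $\rho=\abs{J}^2$ and $\rho'=\abs{J'}^2$, and
$\mu$ has a positive analytic density there. A box that meets such a box also has positive mass. Since
$X\setminus Z$ is connected, the density is positive and analytic on all of $X\setminus Z$.
\end{proof}

\subsection{The totally real case}
The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{pro}\label{pro:real}
If $\mu(\pi_g\inv(R_g))=1$ for every twist $g$, then $\mu$ is of type {\em (c)}.
\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{pro:real}}\label{sec:real}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sheets}
Let $W=U\times U'$ be a box for $(g,h)$. A \textbf{crosscut} of a disk is an arc which is closed in the
disk and is not compact. A \textbf{sheet} of $W$ is a product $S=\gamma\times\gamma'$ with $\mu(S)>0$,
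where $\gamma$ and $\gamma'$ are crosscuts of $U$ and $U'$ contained in resonance curves of $g$ and $h$. A
sheet is a connected, totally real, analytic submanifold which is closed in $W$. The group $\Gamma$ maps
sheets to sheets.

\begin{lem}\label{lem:sheets}
The restriction of $\mu$ to $W$ is carried by countably many sheets of $W$. On each sheet, $\mu$ is given
by an analytic area form
\begin{equation}\label{eq:density}
a(w)\abs{J}\abs{dw}\abs{dw'}=b(w')\abs{J'}\abs{dw}\abs{dw'},
\end{equation}
with $a$ and $b$ positive and analytic. Two distinct sheets of $W$ meet in a locally finite subset of $W$.
\end{lem}

\begin{proof}
By hypothesis, and because fibers have no mass, $\mu\vert_W$ is carried by countably many products
$I\times I'$ of positive mass, where $I\subset C$ and $I'\subset C'$ are arcs in resonance curves of $g$
and $h$. Fix one of them, and let $\xi$ and $\xi'$ be the vector fields attached to $C$ and $C'$.

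\smallskip
\noindent\textbf{Step 1.--} \emph{The fields $\xi$ and $\xi'$ are everywhere tangent to $I\times I'$.}

Let $M$ be a submanifold of $W$ contained in $C\times C'$. If $\xi$ is not tangent to $M$ at $x$, then $x$
has a neighborhood $M_0$ in $M$ whose images $\varphi^s(M_0)$, for small $s$, are pairwise disjoint. They
have equal mass by Lemma~\ref{lem:conditionals}(2), so $\mu(M_0)=0$. Hence $\xi$ is tangent to $M$ at
$\mu$-almost every point of $M$, and so is $\xi'$. Since $\xi$ and $\xi'$ are independent, $\mu$ charges no
arc in $C\times C'$.

Now take $M=I\times I'$. The points of $M$ where both fields are tangent to $M$ form a closed analytic
subset of positive mass. It cannot be a countable union of arcs and points, so it is all of $M$.

\smallskip
\noindent\textbf{Step 2.--} \emph{The product $I\times I'$ is contained in a sheet.}

Fix $w\in I$. By Step 1, $\set{w}\times I'$ is an open piece of an orbit $O$ of $\xi$. The circle $O$ is
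not contractible in its fiber, so it is not contained in the disk $\set{w}\times U'$. The component of
$O\cap W$ containing $\set{w}\times I'$ is therefore of the form $\set{w}\times\gamma'$, for a crosscut
$\gamma'$. The equation of $C'$ holds on $I'$, hence on $\gamma'$. In the same way $I$ lies in a crosscut
$\gamma\subset C$, and $\gamma\times\gamma'$ is a sheet.

\smallskip
\noindent\textbf{Step 3.--} \emph{The density.}

Let $S=\gamma\times\gamma'$ be any sheet. Step 1 applies to it, so each slice $\set{w}\times\gamma'$ is a
piece of an orbit of $\xi$. Being closed in $W$, it is a full component of the intersection of this orbit
with $W$. By Lemma~\ref{lem:conditionals}(2), the conditionals of $\mu\vert_S$ on these slices are
proportional to $\abs{dz}=\abs{J}\abs{dw'}$. Those on the slices $\gamma\times\set{w'}$ are proportional
to $\abs{J'}\abs{dw}$. Lemma~\ref{lem:product} gives~\eqref{eq:density}.

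\smallskip
\noindent\textbf{Step 4.--} \emph{Intersections.}

The crosscut $\gamma$ determines $\pm\xi$ (see \S\ref{par:resonance}). So, by Step 3, $S$ is determined by
$\gamma$ and any one point of $S$, and likewise by $\gamma'$ and any one point. Hence two distinct sheets
which meet satisfy $\gamma_1\neq\gamma_2$ and $\gamma_1'\neq\gamma_2'$. By analyticity, two distinct
crosscuts meet in a locally finite subset of the disk, and the last assertion follows.
\end{proof}

\subsection{Extension of the density}
The following lemma is the key step. It involves only the two fibrations.

\begin{lem}\label{lem:extension}
Let $\Omega$ be a non-zero germ of holomorphic $2$-form at a point $x$ of a box $W$ for $(g,h)$. Assume
that
\begin{equation}\label{eq:two}
\Omega=P(w)\,dw\wedge dz=Q(w')\,dz'\wedge dw'
\end{equation}
for some holomorphic germs $P$ and $Q$. Then some power $\Omega^{\otimes m}$ extends to a meromorphic
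section $\Theta$ of $K_X^{\otimes m}$ on $X$. Every component of its divisor is contracted by both $\pi_g$
and $\pi_h$; in particular, $\Theta$ has no zero or pole in $W$.
\end{lem}

\begin{proof}
The sheaf $(\pi_g)_*K_X$ is coherent and torsion free on the curve $B_g$, and it is generated by
$dw\wedge dz$ over disks as in~\eqref{eq:normal}. So it is a line bundle. A non-zero meromorphic section of
it is a meromorphic $2$-form $\omega_g$ on $X$ whose divisor lies in fibers of $\pi_g$, and which is of the
form $k(w)\,dw\wedge dz$ over $U$. Choose $\omega_h$ in the same way. Near $x$,
\begin{equation}
\Omega=P_1(w)\,\omega_g=Q_1(w')\,\omega_h
\end{equation}
for meromorphic germs $P_1$ and $Q_1$. So the meromorphic function $F=\omega_g/\omega_h$ on $X$ is equal to
$Q_1(w')/P_1(w)$ near $x$.

Let $u$ and $v$ be non-constant meromorphic functions on $B_g$ and $B_h$, viewed as functions on $X$. Since
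$du\wedge dv\not\equiv0$, there are unique meromorphic functions $\alpha$ and $\beta$ on $X$ such that
\begin{equation}
\frac{dF}{F}=\alpha\,du+\beta\,dv.
\end{equation}
Near $x$ we have $\alpha\,du=-dP_1/P_1$. Thus $d\alpha\wedge du=0$ near $x$, and hence on $X$. As the
fibers of $\pi_g$ are connected, $\alpha$ is a meromorphic function on $B_g$.

Let $E$ be a general fiber of $\pi_h$, and let $m\geq 1$ be the degree of $\pi_g\colon E\to B_g$. On $E$ we
have $dF/F=\alpha\,du$. So the norm
\begin{equation}
\Phi(w)=\prod_{y\in E,\ \pi_g(y)=w}F(y)
\end{equation}
is a non-zero meromorphic function on $B_g$ with $d\Phi/\Phi=m\,\alpha\,du$. Near $\pi_g(x)$ this equals
$-m\,dP_1/P_1$, so $P_1^m\Phi$ is a non-zero constant $c$. Therefore $\Omega^{\otimes m}$ extends to $X$ as
\begin{equation}
\Theta=\frac{c}{\Phi\circ\pi_g}\,\omega_g^{\otimes m}.
\end{equation}
The divisor of $\Theta$ lies in fibers of $\pi_g$. Exchanging $g$ and $h$ does not change $m$, which is the
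intersection number of their fibers, so it gives the same $\Theta$. Hence the divisor also lies in fibers
of $\pi_h$. It misses $W$, on which $(\pi_g,\pi_h)$ is injective.
\end{proof}

\begin{lem}\label{lem:theta}
For each sheet $S$ of $W$, there are an even integer $m$ and a meromorphic section $\Theta_S$ of
$K_X^{\otimes m}$, with divisor as in Lemma~\ref{lem:extension}, whose restriction to $S$ is the $m$-th
power of the area form defining $\mu\vert_S$.
\end{lem}

\begin{proof}
Near a point of $S=\gamma\times\gamma'$, change the holomorphic coordinates $w$ and $w'$ so that $\gamma$
and $\gamma'$ become the real axes. By~\eqref{eq:density}, the area form of $\mu\vert_S$ is
$\delta\,dw\wedge dw'$ with $\delta=a(w)\abs{J}=b(w')\abs{J'}$. Since $\set{w}\times\gamma'$ is a piece of
an orbit of $\xi$, the function $J=\partial z/\partial w'$ is a real multiple of $p+q\tau(w)$ on $S$. So
$\abs{J}/J$ depends only on $w$, and $\delta=P(w)J$ on $S$ for a complex valued analytic function $P$.
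Similarly $\delta=Q(w')J'$. Extend $P$ and $Q$ holomorphically. The identity $PJ=QJ'$ holds for real
$(w,w')$, hence for complex $(w,w')$. Thus $\Omega=PJ\,dw\wedge dw'$ satisfies~\eqref{eq:two}, and it
restricts to the area form of $\mu\vert_S$.

Let $\Theta_S$ be the square of the section given by Lemma~\ref{lem:extension}. The required equality holds
on an open piece of $S$, and so on $S$ by analytic continuation.
\end{proof}

Put $\theta_S=\abs{\Theta_S}^{1/m}$. This is a positive continuous multiple of $\abs{dw\wedge dw'}$ on the
\emph{whole} box $W$, and $\mu\vert_S$ is the restriction of $\theta_S$ to $S$.

\subsection{Counting the sheets}\label{par:counting}
Two sheets $S_1$ and $S_2$, possibly from different boxes $W_1$ and $W_2$, \textbf{overlap} if
$\mu(S_1\cap S_2)>0$. The equivalence classes of the relation generated by overlapping are simply called
\textbf{classes}.

\begin{lem}\label{lem:classes}
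There are finitely many classes, and $\Gamma$ permutes them transitively. The density $\theta_S$ depends
only on the class of $S$.
\end{lem}

\begin{proof}
Fix a countable family of sheets which carries $\mu$. For a class $\cC$, let $A_\cC$ be the union of the
members of this family that belong to $\cC$. Up to a null set, any sheet is covered by the members which it
overlaps. So every sheet of $\cC$ lies in $A_\cC$ modulo a null set. It follows that the sets $A_\cC$ have
positive mass and, modulo null sets, are disjoint and permuted by $\Gamma$. Lemma~\ref{lem:count} gives the
first assertion.

If $S_1$ and $S_2$ overlap, then $S_1\cap S_2$ is a closed analytic subset of positive area in
$S_1\cap W_2$. So the two sheets have an open piece in common. Let $m_1$ and $m_2$ be the degrees of
$\Theta_{S_1}$ and $\Theta_{S_2}$. On the common piece, $\Theta_{S_1}^{m_2}$ and $\Theta_{S_2}^{m_1}$ have
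the same restriction. As this piece is totally real, they are equal on $X$, and
$\theta_{S_1}=\theta_{S_2}$.
\end{proof}

For a box $W$ and $0<r<1$, set $W(r)=\set{\abs{w}<r,\ \abs{w'}<r}$.

\begin{lem}\label{lem:finite}
Only finitely many sheets of $W$ meet $W(1/2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:classes}, $\theta_S$ takes finitely many values as $S$ runs through the sheets of $W$. So
there is $c>0$, independent of $S$, such that $\theta_S\geq c\abs{dw\wedge dw'}$ on $W(3/4)$. Suppose that
$S=\gamma\times\gamma'$ meets $W(1/2)$. A crosscut leaves every compact subset of the disk, so $\gamma$ and
$\gamma'$ both have length at least $1/4$ inside the disk of radius $3/4$. Hence $\mu(S)\geq c/16$. Distinct
sheets of $W$ meet in a null set, so there are at most $16/c$ such sheets.
\end{proof}

\subsection{Conclusion}\label{par:conclusion}

\begin{proof}[Proof of Proposition~\ref{pro:real}]
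The set $\Sigma=\supp(\mu)\setminus Z$ is $\Gamma$-invariant and has full mass. The open sets $W(1/2)$ cover
$X\setminus Z$. In each of them, by Lemmas~\ref{lem:sheets} and~\ref{lem:finite}, $\Sigma$ is the union of
finitely many sheets, which meet pairwise in finitely many points, and $\mu$ has a positive analytic density
on each sheet. So $\Sigma$ is a totally real analytic surface in $X\setminus Z$, its singular set is locally
finite, and $\mu$ is absolutely continuous on $\Sigma$, with a positive analytic density on the regular
part.

It remains to count the irreducible components. For a class $\cC$, let $\Sigma_\cC$ be the part of the
support of $\mu\vert_{A_\cC}$ lying outside $Z$. In $W(1/2)$ it is the union of the sheets of $W$ that
belong to $\cC$. So $\Sigma_\cC$ is analytic, it is the union of all the sheets of $\cC$, and $\Sigma$ is
the union of the finitely many $\Sigma_\cC$.

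Suppose that $\Sigma_\cC\subset Y_1\cup Y_2$, where $Y_1$ and $Y_2$ are closed analytic subsets of
$X\setminus Z$. One of them, say $Y_1$, meets a sheet of $\cC$ in a set of positive area, and so contains
it. For the same reason, if $Y_1$ contains a sheet, it contains every sheet overlapping it. Thus
$\Sigma_\cC\subset Y_1$, and $\Sigma_\cC$ is irreducible.
\end{proof}

\begin{rem}
In~\cite[\S 5.1]{CD}, irreducible components are taken among the sets defined by global equations. This
gives the same decomposition. Indeed $\Sigma$ and the $\Sigma_\cC$ are locally finite unions of analytic
submanifolds, so they are coherent, and hence defined by global equations~\cite{Cartan}.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:form}}
We assume that $X$ is not a torus; see the end of Appendix~\ref{app:tori} otherwise.

In case (c), take any pair $(g,h)$ with $Z_{g,h}\neq X$. Its boxes cover a set of full mass, so each class
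contains a sheet of one of them. Hence the divisors of all the $\Theta_S$ are contracted by $\pi_g$ and
$\pi_h$. Letting $(g,h)$ vary, we see that they lie in $Z$. Moreover, the quotient of two forms $\Theta_S$,
raised to a common degree, is constant on the general fibers of both fibrations, so it is constant. The
finitely many densities $\theta_S$ are thus proportional. The group $\Gamma$ permutes them transitively,
acting by positive scalars, and these scalars must be $1$. So all the $\theta_S$ are equal, and
$\Gamma$-invariant.

In case (d), the density of $\mu$ in a box is $a(w)\abs{J}^2=b(w')\abs{J'}^2$. Taking logarithms and
applying $\partial_w\partial_{w'}$, we get $\partial_w\partial_{w'}\log(J/J')=0$. So $P(w)J=Q(w')J'$ for
non-vanishing holomorphic functions $P$ and $Q$, and then $a/\abs{P}^2=b/\abs{Q}^2$ is constant. After
scaling, $\Omega=PJ\,dw\wedge dw'$ satisfies~\eqref{eq:two} and $\mu=\abs{\Omega}^2$ in the box.
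Lemma~\ref{lem:extension} provides $\Theta$, and $\mu=\abs{\Theta}^{2/m}$ on $X\setminus Z$ by analytic
continuation. As this density is positive and finite, $\Theta$ has no zero or pole there. \qed

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tori}\label{app:tori}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X=\C^2/\Lambda$, so that automorphisms are affine. We prove Theorem~\ref{thm:main} with $Z=\emptyset$.

\subsection{Invariant subspaces}
Let $g\in\Gamma$ be parabolic. The fibers of $\pi_g$ are the translates of an elliptic curve $E\subset X$,
tangent to a complex line $L$. The linear part of $g$ induces group automorphisms of $E$ and $X/E$, so its
eigenvalues are roots of unity. Replacing $g$ by an iterate, we may assume that its linear part is $\id+N$,
where $N\neq0$ has kernel and image $L$. By Lemma~\ref{lem:second}, some conjugate $h\in\Gamma$ of $g$ has
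linear part $\id+N'$, where $N'$ has kernel and image $L'\neq L$.

The map $N+N'$ is invertible and exchanges $L$ and $L'$. So, if a real subspace $V\subset\C^2$ is invariant
under $N$ and $N'$, then $V=(N+N')V$ and
\begin{equation}\label{eq:V}
V=NV+N'V=(V\cap L)\oplus(V\cap L'),
\end{equation}
where the two summands have the same dimension. Thus $V$ is $\set{0}$, a totally real plane, or $\C^2$.

\subsection{Invariant measures}
Let $Y$ be a translate of a real subtorus of $X$, with $\mu(Y)>0$ and of least possible dimension. Two
distinct images of $Y$ meet in finitely many translates of a smaller subtorus, so in a null set. By
Lemma~\ref{lem:count}, $Y$ has finitely many images $Y_1,\dots,Y_k$, each of mass $1/k$. Replacing $g$ and
$h$ by iterates, we may assume that they preserve every $Y_i$. The direction $V_i$ of $Y_i$ is then
invariant under $N$ and $N'$.

We claim that $\nu=\mu\vert_Y$ is a multiple of the Haar measure of $Y$. Choose an origin in $Y$, let $V$
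be its direction, and let $\chi=e^{2\ii\pi\ell}$ be a non-trivial character of $Y$, with $\ell$ a linear
form on $V$. By~\eqref{eq:V}, after exchanging $g$ and $h$ if necessary, $\psi=e^{2\ii\pi\,\ell\circ N}$ is
also a non-trivial character of $Y$. Since $\chi\circ g^j$ is $\chi\psi^j$ times a constant of modulus $1$,
we have
\begin{equation}
\abs{\int\chi\,d\nu}^2=\frac1n\sum_{j=0}^{n-1}\abs{\int\chi\psi^j\,d\nu}^2
\ \underset{n\to\infty}{\longrightarrow}\ \iint_{\psi(y)=\psi(y')}\chi(y-y')\,d\nu(y)\,d\nu(y')
\end{equation}
by dominated convergence, as in Wiener's lemma. The limit is zero, because each level set of $\psi$ is a
finite union of translates of a smaller subtorus. So all non-trivial Fourier coefficients of $\nu$ vanish,
which proves the claim.

If $\dim Y=0$ we are in case (a), and if $\dim Y=4$ we are in case (d). Otherwise, $\mu$ is the average of
the Haar measures of the totally real tori $Y_i$. For $i\neq j$, the subspace $V_i\cap V_j$ is invariant
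under $N$ and $N'$, so it has dimension $0$ or $2$; accordingly, $Y_i\cap Y_j$ is finite or empty. Thus we
are in case (c), with $\Sigma=Y_1\cup\dots\cup Y_k$.

Finally, $\Gamma$ preserves the modulus of any constant holomorphic $2$-form and permutes the $Y_i$
transitively. So Corollary~\ref{cor:form} holds with $\Theta$ constant and $m=1$.

\end{document}
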